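\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\odd}{{\rm odd}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\theenumi}{\roman{enumi}}

\title[Local regularity of Riemann's Fourier series]{A short proof of the local
$L^2$-regularity\\ of Riemann's Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $1/2<s\le1$, Seuret and Ubis described the convergence and the pointwise
$L^2$-exponents of $F_s(x)=\sum_{n\ge1}n^{-s}e^{2i\pi n^2x}$ in terms of the continued
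fraction of $x$. We give a short and elementary proof of their theorems, based on
summation by parts and on the spacing of rational numbers. The same argument gives the
exponent at every irrational point, including those where the series diverges, and in
every $L^\ell$ with $1\le\ell<2/(1-s)$.
\end{abstract}

\maketitle

\section{Introduction}

Write $e(u)=e^{2i\pi u}$ and consider the series
\[
F_s(x)=\sum_{n=1}^{+\infty}\frac{e(n^2x)}{n^s}.
\]
The imaginary part of $F_2$ is Riemann's candidate for a continuous nowhere
differentiable function. After the work of Hardy \cite{Hardy}, Gerver \cite{Gerver} and
Duistermaat \cite{Dui}, its H\"older exponent was found at every point by Jaffard
\cite{Jaffard}, whose results cover all $s>1$. A simpler proof of Jaffard's theorem is
due to Broucke and Vindas \cite{BV}.

Throughout this article $1/2<s\le1$. The series then converges in $L^2(0,1)$, but its
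sum is unbounded on every interval. Its pointwise convergence was studied by Rivoal and
Seuret \cite{RS}. Seuret and Ubis \cite{SU} sharpened the convergence criterion and
measured the local regularity of $F_s$ by the exponents of Calder\'on and Zygmund
\cite{CZ}, which we now recall. Put $B(x,H)=[x-H,x+H]$ and, for an interval $B$,
\[
\|f\|_{\ell,B}=\Big(\frac1{|B|}\int_B|f(y)|^\ell\,dy\Big)^{1/\ell}.
\]
This quantity is nondecreasing in $\ell\ge1$.

\begin{definition}
Let $f\in L^\ell_{\rm loc}(\R)$ and $x,\alpha\in\R$. We write $f\in C^\alpha_\ell(x)$ if
$\|f-P\|_{\ell,B(x,H)}=O(H^\alpha)$ as $H\to0$, for some polynomial $P$ of degree at most
$\alpha$ (with $P=0$ when $\alpha<0$). The $L^\ell$-exponent and the $L^\ell$-spectrum of
$f$ are
\[
\alpha^\ell_f(x)=\sup\{\alpha\in\R: f\in C^\alpha_\ell(x)\},\qquad
d^\ell_f(\alpha)=\dim\{x:\alpha^\ell_f(x)=\alpha\},
\]
where $\dim$ is the Hausdorff dimension and $\dim\emptyset=-\infty$.
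\end{definition}

The results depend on the following Diophantine data.

\begin{definition}
Let $x$ be irrational, with convergents $p_j/q_j$. For $j\ge2$ put $h_j=x-p_j/q_j$ and
define $r_j>2$ by $|h_j|=q_j^{-r_j}$. The set $J=\{j\ge2:q_j\not\equiv2\bmod4\}$ is
infinite, since $q_j$ and $q_{j+1}$ are coprime. We set
\[
r_\odd(x)=\limsup_{j\in J}r_j\in[2,+\infty],\qquad
\alpha_s(x)=\frac{s-1+1/r_\odd(x)}2 .
\]
With $\delta_j=1$ if $s<1$ and $\delta_j=\log(q_{j+1}/q_j)$ if $s=1$, we also set
\[
u_j=\delta_j\sqrt{\frac{q_{j+1}}{(q_jq_{j+1})^s}},\qquad
\Sigma_s(x)=\sum_{j\in J}u_j .
\]
\end{definition}

The first statement is the convergence theorem of \cite{SU}.

\begin{theorem}\label{convergence}
Let $s\in(1/2,1]$ and let $x$ be irrational.
\begin{enumerate}
\item If $\Sigma_s(x)<+\infty$, and in particular if $\alpha_s(x)>0$, then $F_s(x)$
converges.
\item If $\limsup_{j\in J}u_j>0$, and in particular if $\alpha_s(x)<0$, then $F_s(x)$
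diverges.
\end{enumerate}
\end{theorem}

The second one contains the main theorem of \cite{SU}.

\begin{theorem}\label{smoothness}
Let $s\in(1/2,1]$ and $1\le\ell<2/(1-s)$, the upper limit being $+\infty$ when $s=1$.
Then $F_s\in L^\ell_{\rm loc}(\R)$, and the following hold.
\begin{enumerate}
\item For every irrational $x$, one has $\alpha^\ell_{F_s}(x)=\alpha_s(x)$. If
$\Sigma_s(x)<+\infty$, then moreover $\|F_s-F_s(x)\|_{\ell,B(x,H)}\to0$ as $H\to0$.
\item For every $\alpha\in[s/2-1/2,\,s/2-1/4]$, one has
$d^\ell_{F_s}(\alpha)=4\alpha+2-2s$.
\end{enumerate}
\end{theorem}

Seuret and Ubis treat $\ell=2$, the points with $\Sigma_s(x)<+\infty$, and $\alpha\ge0$.
They conjecture the negative part of the spectrum and raise the question of other values
of $\ell$; independence of $\ell$ is also listed as open in \cite{Saes}. These extensions
require no additional work here.

\medskip

The proof in \cite{SU} expands $F_s$ on a whole neighborhood of a convergent of $x$. This
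calls for Poisson summation, stationary phase, a smooth decomposition of the cutoff, and
mean square estimates for the resulting dual sums. We use none of these. Instead, each
point $y$ near $x$ is given its own rational approximation, so close to $y$ that no dual
sum appears. This bounds $\sum_{n\le t}e(n^2y)$ by an explicit positive function
$M_y(t)$. Because rationals of small denominator are far apart, the local means of
$M_y(t)$ are controlled by a single value at the center $x$
(Proposition~\ref{mean}). Summation by parts then gives
\[
\Big\|F_s-\sum_{n\le T}\frac{e(n^2x)}{n^s}\Big\|_{\ell,B(x,T^{-2})}\le C\,T^{-s}M_x(T),
\]
from which the lower bound for the exponent can be read off.

Several ingredients are classical. Proposition~\ref{summation} is a weak form of the
major arc approximation to quadratic sums (see \cite{FJK} for sharper results), and we
prove it by the usual completion method. Deducing convergence from such bounds by partial
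summation follows \cite{RS}, and the divergence argument uses the same block of terms as
\cite{SU}. Proposition~\ref{mean} localizes the moment bound of Zalcwasser \cite{Zal},
whose consequences for the global integrability of $F_s$ can be found in \cite{EV}. For
the upper bound on the exponent we test $F_s$ against a wavelet placed at a convergent.
The use of convergents for this purpose goes back to \cite{Dui}, and that of wavelets to
\cite{HT,Jaffard}; see \cite{JM} for a similar use with the Brjuno function. Apart from
textbook facts on rational approximation, the only result quoted without proof is
Jarn\'{\i}k's dimension theorem, which is needed only for the spectrum.

\medskip

Section~\ref{sec:prelim} fixes the notation and recalls two elementary lemmas. The
function $M_y$ is introduced in Section~\ref{sec:sum}, and Theorem~\ref{convergence} is
proved in Section~\ref{sec:conv}. Section~\ref{sec:local} contains the local estimates,
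and Section~\ref{sec:proof} the proof of Theorem~\ref{smoothness}.

\section{Notations and preliminary facts}\label{sec:prelim}

The symbols $\ll$, $\gg$, $\asymp$ and $O$ have their usual meaning. Implicit constants
may depend on $s$, $\ell$, the point $x$ under study and fixed auxiliary choices, but
never on $t,T,N,j,y$ or on a fraction. Fractions $p/q$ are reduced, with $q\ge1$. For
real $t\ge1$ let
\[
S_t(y)=\sum_{1\le n\le t}e(n^2y),\qquad F_{s,t}(y)=\sum_{1\le n\le t}\frac{e(n^2y)}{n^s}.
\]
Summation by parts gives, for $N\ge T\ge1$,
\begin{equation}\label{abel}
F_{s,N}-F_{s,T}=N^{-s}S_N-T^{-s}S_T+s\int_T^NS_t\,\frac{dt}{t^{s+1}} .
\end{equation}

We use three standard facts on continued fractions \cite{Khin}: the $q_j$ grow at least
geometrically; $1/(2q_jq_{j+1})<|h_j|<1/(q_jq_{j+1})$; and a fraction with
$|x-p/q|<1/(2q^2)$ is a convergent of $x$ (Legendre). In particular
\begin{equation}\label{uj}
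u_j=\delta_j\,q_j^{-1/2}(q_jq_{j+1})^{(1-s)/2}\asymp\delta_j\,|h_j|^{(s-1+1/r_j)/2}.
\end{equation}

The next two lemmas are well known (see \cite{GK}); we include their short proofs.

\begin{lemma}[Kusmin--Landau]\label{KL}
Let $f$ be a real $C^1$ function on a bounded interval $I$. If $f'$ is monotone and stays
at distance at least $\lambda>0$ from $\Z$, then $\sum_{n\in I}e(f(n))\ll1/\lambda$.
\end{lemma}

\begin{proof}
Subtracting an integer multiple of $u$ from $f(u)$, we may assume
$\lambda\le f'\le1-\lambda$. The differences $d_n=f(n+1)-f(n)$ are then monotone and lie
in $[\lambda,1-\lambda]$. For all terms but the last,
\[
e(f(n))=w_n\big(e(f(n+1))-e(f(n))\big),\qquad w_n=-\tfrac12(1+i\cot\pi d_n).
\]
The supremum and the total variation of $(w_n)$ are $O(1/\lambda)$, and we sum by parts.
\end{proof}

For a fraction $a=p/q$, expand the $q$-periodic sequence $e(n^2a)$ as
\begin{equation}\label{fourier}
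e(n^2a)=\sum_{-q/2<m\le q/2}c_m\,e\Big(\frac{mn}q\Big),\qquad
c_m=\frac1q\sum_{b\bmod q}e\Big(\frac{pb^2-mb}q\Big),
\end{equation}
and write $\gamma_a=c_0$.

\begin{lemma}[Gauss]\label{gauss}
One has $|c_m|\le\sqrt{2/q}$ for all $m$. Moreover $\gamma_a=0$ if $q\equiv2\bmod4$, and
$|\gamma_a|\ge q^{-1/2}$ otherwise.
\end{lemma}

\begin{proof}
Expanding the square and calling $k$ the difference of the two variables, we get
\[
q|c_m|^2=\sum_{k\bmod q,\ q\mid2k}e\Big(\frac{pk^2-mk}q\Big).
\]
This equals $1$ if $q$ is odd. If $q$ is even, then $p$ is odd and it equals
$1+(-1)^{q/2+m}$.
\end{proof}

\section{Summation formula for $S_t$}\label{sec:sum}

\subsection{Behavior near a rational}

\begin{proposition}\label{summation}
Let $a=p/q$, $t\ge1$ and $|h|\le1/(4qt)$. Then
\[
S_t(a+h)=\gamma_a\sum_{1\le n\le t}e(hn^2)+O(\sqrt q\log2q),
\]
and the sum on the right is $O(\min(t,|h|^{-1/2}))$.
\end{proposition}

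\begin{proof}
By \eqref{fourier}, $S_t(a+h)=\sum_mc_m\sum_{n\le t}e(hn^2+mn/q)$. On $[1,t]$ we have
$|2hu|\le1/(2q)$. So for $m\ne0$ the derivative $2hu+m/q$ of the phase stays at distance
at least $|m|/(2q)$ from $\Z$. By Lemmas \ref{KL} and \ref{gauss}, these $m$ contribute
$\ll q^{-1/2}\sum_{1\le m\le q}q/m\ll\sqrt q\log2q$.

For $m=0$ the bound $t$ is trivial. If $t>|h|^{-1/2}$, bound the terms $n<|h|^{-1/2}$
trivially, and apply Lemma~\ref{KL} on $[|h|^{-1/2},t]$, where
$2|h|^{1/2}\le|2hu|\le1/2$.
\end{proof}

\subsection{A majorant}

For $y\in\R$ and $t\ge1$ define, with $0^{-1/2}=+\infty$,
\[
M_y(t)=\sqrt t\,\log2t+\sup_{a\in\Q}\,|\gamma_a|\min\big(t,|y-a|^{-1/2}\big).
\]
This is increasing in $t$, and $M_y(t)\ll t$. By Dirichlet's theorem there is a fraction
with $q\le4t$ and $|y-p/q|\le1/(4qt)$. Hence Proposition~\ref{summation} gives
\begin{equation}\label{majorant}
|S_t(y)|\ll M_y(t)\qquad(y\in\R,\ t\ge1).
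\end{equation}

\begin{lemma}\label{growth}
Let $x$ be irrational.
\begin{enumerate}
\item If $\Sigma_s(x)<+\infty$, then $\int_1^\infty M_x(t)\,t^{-s-1}dt<+\infty$ and
$t^{-s}M_x(t)\to0$ as $t\to+\infty$.
\item If $\alpha<\alpha_s(x)$, then $t^{-s}M_x(t)\ll t^{-2\alpha}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $a=p/q$ is not a convergent of $x$, its term in $M_x(t)$ is at most
$\sqrt{2/q}\,\min(t,\sqrt2\,q)\le2\sqrt t$, by Legendre's criterion. Any single
convergent contributes $O(1)$, and those with $q_j\equiv2\bmod4$ contribute nothing. Thus
\begin{equation}\label{Mx}
M_x(t)\ll\sqrt t\,\log2t+\sup_{j\in J}\,q_j^{-1/2}\min(t,b_j),
\end{equation}
where $b_j=|h_j|^{-1/2}\asymp\sqrt{q_jq_{j+1}}$.

(i) The integral $\int_1^\infty\min(t,b_j)\,t^{-s-1}dt$ is $O(b_j^{1-s})$ if $s<1$, and
equals $1+\log b_j\ll\delta_j+\log q_j$ if $s=1$. Bounding the supremum in \eqref{Mx} by
a sum, we obtain
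\[
\int_1^\infty M_x(t)\,\frac{dt}{t^{s+1}}
\ll1+\sum_{j\in J}\big(u_j+q_j^{-1/2}\log q_j\big)<+\infty .
\]
By monotonicity, $T^{-s}M_x(T)\le s\int_T^\infty M_x(t)\,t^{-s-1}dt$, which tends to $0$.

(ii) Put $\kappa=2\alpha+1-s$, so that $\kappa<1/r_\odd(x)\le1/2$. The claim is
$M_x(t)\ll t^{1-\kappa}$, which is trivial for $\kappa\le0$. For $\kappa>0$ we have
$q_j^{-1/2}=b_j^{-1/r_j}\ll b_j^{-\kappa}$ for $j\in J$, and
$\min(t,b_j)\le t^{1-\kappa}b_j^\kappa$. Insert these in \eqref{Mx}.
\end{proof}

\section{Proof of Theorem \ref{convergence}}\label{sec:conv}

\subsection{Convergence: item (i)}

If $\Sigma_s(x)<+\infty$, then \eqref{abel}, \eqref{majorant} and Lemma~\ref{growth}(i)
show that $F_{s,N}(x)$ satisfies Cauchy's criterion. If $\alpha_s(x)>0$, then
\eqref{uj} and the bound $\delta_j\ll\log(1/|h_j|)$ give $u_j\ll|h_j|^{\alpha_s(x)/2}$
for $j\in J$, so $\Sigma_s(x)<+\infty$.

\subsection{Divergence: item (ii)}

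If $\alpha_s(x)<0$, then $s<1$, and $(u_j)_{j\in J}$ is unbounded by \eqref{uj}. So it is
enough to consider a sequence of indices $j\in J$, tending to infinity, along which
$u_j\gg1$. Along it $q_{j+1}/q_j\to+\infty$, because
$u_j=\delta_j(q_{j+1}/q_j)^{(1-s)/2}q_j^{1/2-s}$.

Let $N=\frac13\sqrt{q_jq_{j+1}}$. For large $j$ we have $2q_j\le N\le q_{j+1}/4$, so
Proposition~\ref{summation} applies to $x=p_j/q_j+h_j$ for all $t\le N$. Summing by
parts,
\[
F_{s,N}(x)-F_{s,q_j}(x)=\gamma_{p_j/q_j}\sum_{q_j<n\le N}\frac{e(h_jn^2)}{n^s}
+O\big(q_j^{1/2-s}\log q_j\big).
\]
The error term tends to $0$. In the sum $|h_j|n^2\le1/9$, so $e(h_jn^2)$ has real part at
least $1/2$. The modulus of the main term is therefore
\[
\gg q_j^{-1/2}\sum_{q_j<n\le N}n^{-s}\gg q_j^{-1/2}\,\delta_jN^{1-s}\gg u_j\gg1,
\]
and Cauchy's criterion fails. \qed

\section{Local $L^\ell$ bounds}\label{sec:local}

In this section $x\in\R$ and $T\ge1$ are arbitrary, and $B=B(x,T^{-2})$. The key estimate
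compares $M_y$ on $B$ with $M_x$.

\begin{proposition}\label{mean}
Let $\ell>4$. For all $t\ge T$,
\[
\|S_t\|_{\ell,B}\ll\|y\mapsto M_y(t)\|_{\ell,B}\ll(t/T)^{1-2/\ell}M_x(T).
\]
\end{proposition}

\begin{proof}
The first inequality is \eqref{majorant}. For the second, let $B'=B(x,2T^{-2})$. If
$y\in B$ and $a\notin B'$, then $|y-a|\ge|x-a|/2$ and $|x-a|^{-1/2}<T$, so
$|\gamma_a||y-a|^{-1/2}\le\sqrt2\,M_x(T)$. Also
$\sqrt t\log2t\ll(t/T)^{1-2/\ell}\sqrt T\log2T$, since $1-2/\ell>1/2$. Hence, for
$y\in B$,
\[
M_y(t)^\ell\ll(t/T)^{\ell-2}M_x(T)^\ell
+\sum_{a\in\Q\cap B'}|\gamma_a|^\ell\min\big(t,|y-a|^{-1/2}\big)^\ell .
\]
As $\int_\R\min(t,|u|^{-1/2})^\ell\,du\ll t^{\ell-2}$, the mean of the last sum over $B$
is $\ll T^2t^{\ell-2}\sum_{a\in\Q\cap B'}|\gamma_a|^\ell$. It remains to show that
\begin{equation}\label{count}
\sum_{a\in\Q\cap B'}|\gamma_a|^\ell\ll\big(M_x(T)/T\big)^\ell .
\end{equation}

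List the rationals of $B'$ as $a_0,a_1,\dots$ in order of nondecreasing denominator.
Since $|x-a_0|\le2T^{-2}$, the definition of $M_x$ gives $|\gamma_{a_0}|\ll M_x(T)/T$. If
$k\ge1$ and $a_k$ has denominator $q$, then $a_0,\dots,a_k$ are at mutual distance at
least $q^{-2}$, so $kq^{-2}\le|B'|=4T^{-2}$. By Lemma~\ref{gauss},
\[
|\gamma_{a_k}|\le\sqrt{2/q}\le2k^{-1/4}T^{-1/2}\ll k^{-1/4}M_x(T)/T .
\]
Since $\ell>4$, this proves \eqref{count}.
\end{proof}

The hypothesis $s>1/2$ says exactly that the range of $\ell$ in the next statement is not
empty.

\begin{proposition}\label{local}
If $4<\ell<2/(1-s)$, then $\|F_s-F_{s,T}(x)\|_{\ell,B}\ll T^{-s}M_x(T)$.
\end{proposition}

\begin{proof}
We have $1-2/\ell<s$. So \eqref{abel}, Minkowski's inequality and Proposition~\ref{mean}
give
\[
\|F_{s,N}-F_{s,T}\|_{\ell,B}\ll T^{-s}M_x(T)
\]
uniformly in $N\ge T$. A subsequence of $F_{s,N}$ converges to $F_s$ almost everywhere,
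so by Fatou's lemma the same bound holds for $F_s-F_{s,T}$.

Now let $|h|\le T^{-2}$ and $w(u)=u^{-s}(e(hu^2)-1)$. Then $w(T)\ll T^{-s}$ and
$w'(u)\ll T^{-2}u^{1-s}$. Summing by parts and using \eqref{majorant},
\[
F_{s,T}(x+h)-F_{s,T}(x)=w(T)S_T(x)-\int_1^Tw'(t)S_t(x)\,dt\ll T^{-s}M_x(T).
\qedhere
\]
\end{proof}

Taking $T=1$ shows that $F_s\in L^\ell_{\rm loc}(\R)$ for every $\ell<2/(1-s)$.

\section{Proof of Theorem \ref{smoothness}}\label{sec:proof}

Let $x$ be irrational. Since $\|\cdot\|_{\ell,B}$ is nondecreasing in $\ell$, it suffices
to prove the lower bound and the last assertion of (i) for $4<\ell<2/(1-s)$, and the
upper bound for $\ell=1$.

\subsection{Lower bound for the exponent}

Let $\alpha<\alpha_s(x)$ with $\alpha\ne0$, and put $H=T^{-2}$. By
Proposition~\ref{local} and Lemma~\ref{growth}(ii),
\[
\|F_s-F_{s,T}(x)\|_{\ell,B(x,H)}\ll T^{-2\alpha}=H^\alpha .
\]
The same lemma and \eqref{majorant} give $t^{-s}S_t(x)\ll t^{-2\alpha}$. By \eqref{abel},
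it follows that $F_{s,T}(x)=F_s(x)+O(H^\alpha)$ if $\alpha>0$, and that
$F_{s,T}(x)=O(H^\alpha)$ if $\alpha<0$. In both cases $F_s\in C^\alpha_\ell(x)$. Hence
$\alpha^\ell_{F_s}(x)\ge\alpha_s(x)$.

If $\Sigma_s(x)<+\infty$, then $F_{s,T}(x)\to F_s(x)$ by Theorem~\ref{convergence}, and
$T^{-s}M_x(T)\to0$ by Lemma~\ref{growth}(i). Proposition~\ref{local} then gives
$\|F_s-F_s(x)\|_{\ell,B(x,H)}\to0$.

\subsection{Upper bound for the exponent}

Assume that $\|F_s-P\|_{1,B(x,H)}\ll H^\alpha$ for small $H$, where $P$ is any
polynomial. We show that $\alpha\le\alpha_s(x)$.

Fix $\ep>0$ and a smooth function $\psi\ge0$, compactly supported in $(0,+\infty)$ and
equal to $1$ on $[1,4]$. For large $j\in J$ put $a=p_j/q_j$, $\rho=|h_j|$ and
$N=\rho^{-1/2-\ep}$. We estimate in two ways the sum
\[
W=\sum_{n\ge1}\frac{e(n^2a)}{n^s}\,\psi\Big(\frac{n^2}{N^2}\Big).
\]

First, the weight $u^{-s}\psi(u^2/N^2)$ has total variation $O(N^{-s})$. So
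Proposition~\ref{summation} with $h=0$ and summation by parts give
\[
W=\gamma_a\sum_{n\ge1}n^{-s}\psi(n^2/N^2)+O\big(N^{-s}\sqrt{q_j}\log q_j\big).
\]
The main term dominates, because $|\gamma_a|\ge q_j^{-1/2}$ and $N\ge q_j^{1+2\ep}$.
Therefore
\begin{equation}\label{Wlow}
|W|\gg q_j^{-1/2}N^{1-s}\ge\rho^{(s-1+1/r_j)/2}.
\end{equation}

Second, let $K(v)=\int_\R\psi(\xi)e(-\xi v)\,d\xi$ and $K_N(v)=N^2K(N^2v)$. Then $K_N$ is
a Schwartz function with $\int_\R K_N(v)e(\xi v)\,dv=\psi(\xi/N^2)$. All its moments
vanish, since $\psi=0$ near $0$. As the periodic series $F_s$ converges in $L^2(0,1)$, we
may integrate it term by term and get
\[
W=\int_\R(F_s-P)(a+v)\,K_N(v)\,dv .
\]
For $|v|\le\rho$ we have $a+v\in B(x,2\rho)$ and $K_N(v)\ll N^2$. This range contributes
$\ll N^2\rho^{1+\alpha}=\rho^{\alpha-2\ep}$. For $|v|>\rho$ we use
$K_N(v)\ll N^2(N^2|v|)^{-k}$, with a fixed integer $k\ge\max(1+1/\ep,\,2+\deg P,\,2)$.
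Since $N^2=\rho^{-1-2\ep}$, this bound is at most $\rho$ when $\rho<|v|\le1$, and at most
$\rho|v|^{-k}$ when $|v|>1$. As $F_s$ is periodic and locally integrable, the range
$|v|>\rho$ contributes $O(\rho)$. Comparing with \eqref{Wlow},
\[
\rho^{(s-1+1/r_j)/2}\ll\rho^{\alpha-2\ep}+\rho .
\]
The exponent on the left is at most $1/4$, so the last term can be dropped for large $j$.
Letting $j\to+\infty$ in $J$ gives
\[
\alpha-2\ep\le\liminf_{j\in J}\frac{s-1+1/r_j}2=\alpha_s(x).
\]
Since $\ep$ is arbitrary, item (i) is proved.

\subsection{The spectrum}

Let $\alpha\in[s/2-1/2,s/2-1/4]$ and $r=1/(2\alpha+1-s)\in[2,+\infty]$. By (i), the
irrational points with exponent $\alpha$ form the set $E_r=\{x:r_\odd(x)=r\}$. Rational
points do not affect the dimension of a nonempty set, so it suffices to show that
$\dim E_r=2/r$. This is known (see \cite{Jaffard}); here is a quick derivation.

Let $\mu(x)=\limsup_jr_j$ be the irrationality exponent of $x$, which is invariant under
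rational translations. Jarn\'{\i}k's theorem \cite{Jarnik} (see also
\cite[Chapter~5]{Bugeaud}) states that, for $2\le r\le+\infty$, the sets $\{\mu=r\}$ and
$\{\mu\ge r\}$ are nonempty and have dimension $2/r$. Clearly $E_r\subset\{\mu\ge r\}$.

Conversely, suppose that $\mu(x)=r$ and $x\notin E_r$. Then $r_j\to r$ along a sequence
of indices with $q_j\equiv2\bmod4$. For these, $p_j/q_j+1/2$ has the odd denominator
$q_j/2$ and lies at distance $q_j^{-r_j}<q_j^{-2}$ from $x+1/2$. By Legendre's criterion
it is a convergent of $x+1/2$. So $r\le r_\odd(x+1/2)\le\mu(x+1/2)=r$. We conclude that
$\{\mu=r\}\subset E_r\cup(E_r-1/2)$, and hence
\[
d^\ell_{F_s}(\alpha)=\dim E_r=2/r=4\alpha+2-2s .
\]
This completes the proof of Theorem~\ref{smoothness}. \qed

\end{document}
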